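# The Ru–Vojta theorem by row reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the General Theorem of Ru and Vojta, in its arithmetic and analytic forms. We expand sections in monomials in the local equations of the divisors, order the terms by their size at the given point, and row reduce. The only outside inputs are the theorems of Schmidt and Cartan for hyperplanes and the basic properties of heights. We also show by a counterexample that an infimum and a maximum must be interchanged in the 2016 preprint statement. The published statement is unaffected.

## 1. Statement and previous work

Let $X$ be a projective variety over a field $K$, not necessarily normal, and let $L$ be a line bundle on $X$. Let $D_1,\dots,D_q$ be nonzero effective Cartier divisors that **intersect properly**. This means that for every $I\subseteq\{1,\dots,q\}$ and every $P\in\bigcap_{i\in I}\operatorname{Supp}D_i$, local equations of the $D_i$, $i\in I$, form a regular sequence in $\mathcal O_{X,P}$. Put $D=\sum_iD_i$.

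We treat two cases together.

* **Arithmetic case.** Here $K$ is a number field and $S$ is a finite set of places. We write $m(D_i)=m_S(x,D_i)$ and $h_L=h_L(x)$. The notation $F\lesssim G$ means that $F\le G+O(1)$ for all $x\in X(K)$ outside a proper Zariski-closed subset.
* **Analytic case.** Here $K=\mathbb C$ and $f\colon\mathbb C\to X$ is holomorphic with Zariski-dense image. We write $m(D_i)=m_f(r,D_i)$ and $h_L=T_{f,L}(r)$. The notation $F\lesssim G$ means that $F\le G+O(1)$ for all $r\ge1$ outside a set of finite measure.

**Theorem 1.** *Let $V\subseteq H^0(X,L)$ be a subspace of dimension $d\ge1$. Put*
$$V_{i,n}=V\cap H^0(X,L(-nD_i)),\qquad \sigma_i=\sum_{n\ge1}\dim V_{i,n}.$$
*Then for every $\varepsilon>0$,*
$$\sum_{i=1}^q\sigma_i\,m(D_i)\lesssim(d+\varepsilon)\,h_L .$$

For $N\ge1$ with $h^0(L^N)>0$, put
$$\beta_{i,N}=\frac{\sum_{n\ge1}h^0(L^N(-nD_i))}{N\,h^0(L^N)}.$$
Taking degrees in a projective embedding shows that $h^0(L^N(-nD_i))=0$ for $n>CN$, with $C$ independent of $N$. So all these sums are finite, and the $\beta_{i,N}$ are bounded.

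**Corollary 2 (the General Theorem).** *Assume $h^0(L^N)>0$ for all large $N$. Put*
$$\beta_i=\liminf_{N\to\infty}\beta_{i,N},\qquad \Gamma=\inf_N\max_i\beta_{i,N}^{-1}.$$
*Then for every $\varepsilon>0$:*

(a) $\sum_i\beta_i\,m(D_i)\lesssim(1+\varepsilon)h_L$;

(b) $m(D)\lesssim(\Gamma+\varepsilon)h_L$, *if $\Gamma<\infty$.*

Part (a), for big $L$, is the published theorem of Ru and Vojta [RV20]. Part (b) is the theorem of their preprint [RV16], with one necessary correction. The constant printed there is $\max_i\inf_N\beta_{i,N}^{-1}$. However, the proof in [RV16, §4.2] chooses a single $N$ for all the divisors, and so yields $\Gamma$. Section 6 shows that the statement with separate infima is false. Remark 6 explains when the term $O(1)$ can be dropped.

### Previous proofs

The theorem grew out of the method of Corvaja and Zannier [CZ1, CZ2] and the results of Evertse–Ferretti [EF], Ru [Ru09] and Autissier [Au]. Before applying the theorem of Schmidt or Cartan, the proof of Ru and Vojta uses five ingredients:

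1. Autissier's lemma on intersections of monomial ideals in a regular sequence [Au, Lemme 3.3].
2. The existence of a basis adapted to two filtrations [CZ1, Lemma 3.2].
3. A family of filtrations with real weights, and Autissier's concavity theorem for their integrals [Au, Théorème 3.6].
4. A selection of the divisors near the given point, and an approximation of the weights by a finite grid, with a small loss [RV20, Lemma 6.8].
5. A passage from ideal sheaves to Weil functions, done in [RV20] with b-divisors.

The later treatments in arbitrary dimension that we know [Gr, RW, Vo23, WX] extend the theorem and keep Autissier's filtration. On surfaces, Huang, Levin and Xiao [HLX] recover the theorem from an inequality proved with the two-filtration lemma.

### What is new

We replace all five ingredients by a finite Taylor expansion (Lemma 3) and a count of pivots (Proposition 4). The expansion is proved directly from the definition of proper intersection. There are no weights to choose or approximate, and the local inequality has the exact coefficients $\sigma_i$.

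The contributions are this proof and the counterexample. We do not claim the inequality in Theorem 1 as new, since the earlier method can also be made to give it.

The individual ideas have precedents. Lemma 3 is a finite variant of Rees's theorem that regular sequences are quasi-regular, and lexicographic arguments with regular sequences appear in [CZ2]. Choosing monomials according to their size at a point occurs in the Hilbert weights of [EF] and in Levin's work on greatest common divisors [Le]. Counting leading terms is familiar from Gröbner bases and Okounkov bodies.

## 2. Standard inputs

In the arithmetic case $v$ denotes a place of $K$, with $|\cdot|_v$ normalized as in [BG]. In the analytic case there is one $v$, the usual absolute value on $K_v=\mathbb C$. In both cases $X(K_v)$ is compact. For a family of functions $\psi=(\psi_v)$, write
$$\langle\psi\rangle=\sum_{v\in S}\psi_v(x)\qquad\text{or}\qquad\langle\psi\rangle=\int_0^{2\pi}\psi(f(re^{i\theta}))\,\frac{d\theta}{2\pi},$$
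according to the case.

Metrize $L$ and the $\mathcal O(D_i)$ in the usual way, by writing each as a difference of very ample bundles. For a nonzero global section $s$, put $\lambda_{s,v}=-\log\|s\|_v$. For the canonical section of $\mathcal O(D_i)$ write $\lambda_{D_i,v}$, so that $m(D_i)=\langle\lambda_{D_i}\rangle$. We use three basic facts.

* **(H1)** If $s$ is represented by a regular function $g$ on an open set $U$, then $\lambda_{s,v}$ differs from $-\log|g|_v$ by a continuous function on $U(K_v)$.
* **(H2)** We have $\lambda_{s,v}\ge-c_v$, with constants $c_v$ that vanish for almost all $v$.
* **(H3)** (First Main Theorem.) For $0\ne s\in H^0(X,L)$, we have $h_L=\langle\lambda_s\rangle+\mathcal N(s)+O(1)$. In the arithmetic case $\mathcal N(s)=\sum_{v\notin S}\lambda_{s,v}(x)$, for $s(x)\neq0$. In the analytic case $\mathcal N(s)$ is the Nevanlinna counting function of the zeros of $f^*s$.

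For a nonzero linear form $\ell$ on $\mathbb P^{d-1}$, put $\lambda_{\ell,v}(y)=\log\bigl(\max_j|y_j|_v/|\ell(y)|_v\bigr)$.

**Theorem S (Schmidt–Schlickewei; Cartan).** *Let $\mathcal F$ be a nonempty finite set of bases of the space of linear forms on $\mathbb P^{d-1}_K$, and let $\varepsilon>0$. Then*
$$\Bigl\langle\max_{B\in\mathcal F}\sum_{\ell\in B}\lambda_\ell\Bigr\rangle\le(d+\varepsilon)\,h_{\mathcal O(1)}+O(1).$$
*In the arithmetic case this holds for all $K$-points outside finitely many hyperplanes. In the analytic case it holds for every holomorphic curve not contained in a hyperplane, for $r$ outside a set of finite measure.*

For the arithmetic statement, apply [BG, Theorem 7.2.2] to each of the finitely many choices $(B_v)_{v\in S}$. For the analytic statement see [Vo97] or [Ru97]. The case $d=1$ is trivial.

## 3. A finite Taylor expansion

Let $A$ be a commutative $K$-algebra. Suppose that $t_1,\dots,t_q\in A$ satisfy the following condition.

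**(R)** For every $i$ and every $J\subseteq\{1,\dots,i-1\}$, multiplication by $t_i$ is injective on $A/(t_j:j\in J)$.

Fix an integer $c\ge1$ and let $Q=\{0,\dots,c\}^q$. For $b\in Q$, write $t^b=t_1^{b_1}\cdots t_q^{b_q}$, and choose any $K$-subspace $E_b$ complementary to the ideal $(t_i:b_i<c)$:
$$A=E_b\oplus(t_i:b_i<c).$$

**Lemma 3.** *Every $s\in A$ has a unique expansion*
$$s=\sum_{b\in Q}t^be_b,\qquad e_b\in E_b.$$
*If $s\in t_i^nA$ with $n\le c$, then $e_b=0$ whenever $b_i<n$.*

*Proof.* For $a\in Q$, the choice of $E_a$ gives
$$t^aA=t^aE_a+\sum_{i:\,a_i<c}t_it^aA.$$
By descending induction on $a_1+\dots+a_q$, it follows that $t^aA=\sum_{b\ge a}t^bE_b$, where $b\ge a$ is meant componentwise. Taking $a=0$ proves existence. Taking $a$ to be the exponent of $t_i^n$ proves the last assertion, once uniqueness is known.

For uniqueness, suppose $\sum_bt^be_b=0$, and let $a$ be lexicographically least with $e_a\ne0$. We claim that for $i=0,\dots,q$,
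$$\sum_{b:\ b_1=a_1,\dots,b_i=a_i}t_{i+1}^{b_{i+1}}\cdots t_q^{b_q}\,e_b\ \in\ (t_j:j\le i,\ a_j<c).\tag{1}$$
The case $i=0$ is the given relation. Assume (1) for $i-1$. Every nonzero term of that sum has $b_i\ge a_i$, so by (R) we may cancel $t_i^{a_i}$. The terms with $b_i>a_i$ are then multiples of $t_i$. They occur only if $a_i<c$, and in that case $t_i$ belongs to the ideal in (1). Discarding them proves (1) for $i$.

For $i=q$, (1) says that $e_a\in E_a\cap(t_j:a_j<c)=0$, a contradiction. ∎

## 4. Row reduction

**Proposition 4.** *In the setting of Theorem 1, there is a finite set $\mathcal F$ of bases of $V$ such that, for every $v$,*
$$\sum_i\sigma_i\lambda_{D_i,v}\le\max_{B\in\mathcal F}\sum_{s\in B}\lambda_{s,v}+O_v(1)\qquad\text{on }X(K_v)\setminus\operatorname{Supp}D.\tag{2}$$

*Proof.* Cover $X$ by finitely many nonempty affine open sets on which $L$ and all the $\mathcal O(D_i)$ are trivial. Let $U=\operatorname{Spec}A$ be one of them, and let $t_i\in A$ be an equation of $D_i$. Trivializing $L$, we have $V\subseteq A$ and $V_{i,n}\subseteq t_i^nA$.

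Condition (R) can be checked at each point $P\in U$. If $P\notin\operatorname{Supp}D_i$, then $t_i$ is a unit at $P$. If $P\notin\operatorname{Supp}D_j$ for some $j\in J$, then the quotient vanishes at $P$. Otherwise the condition follows from proper intersection with $I=J\cup\{i\}$.

Choose $c$ such that $V_{i,n}=0$ for all $i$ and all $n>c$, and choose a basis of each $E_b$. By Lemma 3, the elements $g=t^be$, with $e$ in the chosen basis of $E_b$, form a $K$-basis of $A$. Write $b(g)=b$. Let $G$ be a finite subset of this basis whose span contains $V$.

*One basis for each ordering.* Fix any total order $\prec$ on $G$. The *pivot* of a nonzero $s\in V$ is the first element of $G$ that occurs in $s$. By row reduction, the set $\operatorname{in}(W)$ of pivots of a subspace $W\subseteq V$ has exactly $\dim W$ elements, and $V$ has an echelon basis $B_\prec$ consisting of elements
$$s_g=g+\sum_{g'\succ g}\alpha_{g,g'}\,g',\qquad g\in\operatorname{in}(V),\quad\alpha_{g,g'}\in K.\tag{3}$$

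*The product of the pivots.* Let $1\le n\le c$. The set $\operatorname{in}(V_{i,n})$ lies in $\operatorname{in}(V)$, and by Lemma 3 its members satisfy $b_i(g)\ge n$. Hence
$$\#\{g\in\operatorname{in}(V):b_i(g)\ge n\}\ge\dim V_{i,n}.$$
Summing over $n$ gives $\sum_{g\in\operatorname{in}(V)}b_i(g)\ge\sigma_i$ for every $i$. So, whatever the ordering,
$$\prod_{g\in\operatorname{in}(V)}g=u_\prec\,t_1^{\sigma_1}\cdots t_q^{\sigma_q}\qquad\text{for some }u_\prec\in A.\tag{4}$$

*The choice of ordering.* Given $x\in U(K_v)$, order $G$ so that $|g(x)|_v$ is nonincreasing. Then (3) gives $|s_g(x)|_v\le C_v|g(x)|_v$. The constant $C_v$ is independent of $x$, because there are only finitely many orderings. By (4),
$$\prod_{s\in B_\prec}|s(x)|_v\le C_v^d\,|u_\prec(x)|_v\prod_i|t_i(x)|_v^{\sigma_i}.\tag{5}$$

Let $\mathcal F$ consist of the bases $B_\prec$ for all the sets $U$ and all orderings. The finitely many functions $|u_\prec|_v$ are locally bounded on $U(K_v)$. By (5) and (H1), every point of $X(K_v)$, including those on $D$, therefore has a neighbourhood on which (2) holds with some constant. Compactness of $X(K_v)$ finishes the proof. ∎

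## 5. Proof of the theorem

It remains to pull Theorem S back to $X$. This step is standard, and we include it for completeness.

**Lemma 5.** *For every nonempty finite set $\mathcal F$ of bases of $V$ and every $\varepsilon>0$,*
$$\Bigl\langle\max_{B\in\mathcal F}\sum_{s\in B}\lambda_s\Bigr\rangle\lesssim(d+\varepsilon)h_L.$$

*Proof.* Fix a basis $s_1,\dots,s_d$ of $V$, and put $\phi=(s_1:\dots:s_d)$ and $\rho_v=\min_j\lambda_{s_j,v}$. Each nonzero $s\in V$ equals $\ell_s(s_1,\dots,s_d)$ for a linear form $\ell_s$. Where $\phi$ is given by these coordinates,
$$\lambda_{s,v}=\lambda_{\ell_s,v}\circ\phi+\rho_v.\tag{6}$$

In the arithmetic case, discard the zero set of $s_1$ and put $h_\phi=h_{\mathcal O(1)}(\phi(x))$. In the analytic case, $\phi\circ f$ extends to a holomorphic curve; let $h_\phi$ be its characteristic function.

We have $\mathcal N(\ell_{s_1})\le\mathcal N(s_1)+O(1)$, where the left side refers to $\phi(x)$ or $\phi\circ f$. In the arithmetic case this follows from (6) and (H2). In the analytic case it holds because forming $\phi\circ f$ only cancels common zeros of the $f^*s_j$. So (H3) and (6) give
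$$h_\phi+\langle\rho\rangle\le h_L+O(1).\tag{7}$$

The preimage under $\phi$ of a hyperplane lies in the zero set of a nonzero element of $V$, which is a proper closed subset of $X$. Thus Theorem S and (6) give
$$\Bigl\langle\max_{B\in\mathcal F}\sum_{s\in B}\lambda_s\Bigr\rangle\lesssim(d+\varepsilon)h_\phi+d\,\langle\rho\rangle.$$
By (H2), $\langle\rho\rangle$ is bounded below, so (7) completes the proof. ∎

**Proof of Theorem 1.** Apply $\langle\cdot\rangle$ to (2) and use Lemma 5. ∎

**Proof of Corollary 2.** By (H2) we may assume $m(D_i)\ge0$. Apply Theorem 1 to $L^N$ and $V=H^0(X,L^N)$, and divide by $Nh^0(L^N)$. For every $\delta>0$ this gives
$$\sum_i\beta_{i,N}\,m(D_i)\lesssim(1+\delta)h_L.$$
For (a), take $(1+\delta)^2=1+\varepsilon$, and take $N$ so large that $(1+\delta)\beta_{i,N}\ge\beta_i$ for all $i$. For (b), choose $N$ with $\Gamma_N:=\max_i\beta_{i,N}^{-1}<\Gamma+\varepsilon$, and define $\delta$ by $(1+\delta)\Gamma_N=\Gamma+\varepsilon$. ∎

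**Remark 6.** The term $O(1)$ can be dropped whenever some $L^N$ has two independent sections $s,s'$, and in particular when $L$ is big. Indeed, (7) for $\phi=(s:s')$ gives $h_\phi\le Nh_L+O(1)$. In the analytic case it follows that $h_L\to\infty$. In the arithmetic case, Northcott's theorem shows that the points with $h_L$ below a given bound lie on finitely many members of the pencil. In both cases, apply the result with $\varepsilon/2$ and absorb the constant.

Without such sections the constant is needed in general, since heights are only defined up to $O(1)$. For example, the height attached to the exceptional curve of a blown-up plane is bounded on a Zariski-dense set of rational points.

## 6. The infimum must be taken over a common $N$

This section is not used in the proof. Write $\gamma_i=\inf_N\beta_{i,N}^{-1}$, as in [RV16].

**Proposition 7.** *There are a smooth projective threefold $X$ over $\mathbb Q$, an ample line bundle $L$, and properly intersecting divisors $D_1,D_2$ with $\max(\gamma_1,\gamma_2)\le51/26<2$, such that*
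$$m(D_1+D_2)\lesssim\kappa\,h_L$$
*fails for every $\kappa<2$. It fails both for $S=\{2,\infty\}$ and for a suitable Zariski-dense holomorphic curve.*

*Proof.* On $Y=\mathbb P^1\times\mathbb P^1$, take $M_1=\mathcal O(1,12)$ and $M_2=\mathcal O(4,4)$. Let
$$\pi\colon X=\operatorname{Proj}_Y\operatorname{Sym}(M_1\oplus M_2)\to Y,\qquad L=\mathcal O_X(1).$$
The bundle $L$ is ample because $M_1$ and $M_2$ are. Let $\tau_i$ be the tautological section of $L\otimes\pi^*M_i^{-1}$, and let $D_i$ be its divisor. The divisors $D_1$ and $D_2$ are disjoint, so they intersect properly. We have
$$H^0(X,L^N)=\bigoplus_{b_1+b_2=N}H^0(Y,M_1^{b_1}M_2^{b_2})\,\tau_1^{b_1}\tau_2^{b_2},$$
and $H^0(X,L^N(-nD_i))$ is the sum of the terms with $b_i\ge n$.

The bundles $M_1,\ M_2,\ M_1^2,\ M_1M_2,\ M_2^2$ have $h^0$ equal to $26,\ 25,\ 75,\ 102,\ 81$, respectively. Hence
$$\beta_{1,1}=\frac{26}{26+25}=\frac{26}{51},\qquad\beta_{2,2}=\frac{102+2\cdot81}{2\,(75+102+81)}=\frac{22}{43}>\frac{26}{51}.$$
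This proves the bound on the $\gamma_i$. Now fix $\kappa<2$.

*Arithmetic case.* The fibre over any $y\in Y(\mathbb Q)$ is a copy of $\mathbb P^1$, on which $L$, $D_1$, $D_2$ restrict to $\mathcal O(1)$, $0$, $\infty$. At the points $2^n$ of this fibre,
$$m(D_1+D_2)=2n\log2+O_y(1),\qquad h_L=n\log2+O_y(1).$$
An exceptional closed set would contain infinitely many of these points, and hence the whole fibre. These fibres are Zariski dense in $X$, so no proper exceptional set exists.

*Analytic case.* Choose $a_i\in H^0(Y,M_i)$ without zeros on $\mathbb A^2\subset Y$. The ratio $w=a_1\tau_1/(a_2\tau_2)$ of two sections of $L$ identifies $\pi^{-1}(\mathbb A^2)$ with $\mathbb A^2\times\mathbb P^1$. In these coordinates let
$$f(z)=(z,e^z,e^{z^2}).$$
The three functions are algebraically independent, so $f$ has Zariski-dense image. It omits $D_1+D_2$, whose line bundle is $L^2\otimes\pi^*(M_1M_2)^{-1}$. Since $\pi\circ f$ has characteristic $O(r)$, the First Main Theorem gives
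$$m_f(r,D_1+D_2)=2T_{f,L}(r)+O(r).$$
By (7), applied to $w$, we have $T_{f,L}(r)\ge T(r,e^{z^2})-O(1)=r^2/\pi-O(1)$. Therefore $m_f(r,D_1+D_2)/T_{f,L}(r)\to2>\kappa$. ∎

In this example $\beta_{1,N}+\beta_{2,N}=1$ for every $N$. So $\Gamma\ge2$, in agreement with Corollary 2.

## References

[Au] P. Autissier, *Sur la non-densité des points entiers*, Duke Math. J. 158 (2011), 13–27.

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[CZ1] P. Corvaja and U. Zannier, *On integral points on surfaces*, Ann. of Math. 160 (2004), 705–726.

[CZ2] P. Corvaja and U. Zannier, *On a general Thue's equation*, Amer. J. Math. 126 (2004), 1033–1055.

[EF] J.-H. Evertse and R. Ferretti, *A generalization of the Subspace Theorem with polynomials of higher degree*, in *Diophantine Approximation*, Dev. Math. 16, Springer, 2008, 175–198.

[Gr] N. Grieve, *On arithmetic inequalities for points of bounded degree*, arXiv:1912.04186.

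[HLX] K. Huang, A. Levin and Z. Xiao, *A new Diophantine approximation inequality on surfaces and its applications*, arXiv:2406.18879.

[Le] A. Levin, *Greatest common divisors and Vojta's conjecture for blowups of algebraic tori*, Invent. Math. 215 (2019), 493–533.

[Ru97] M. Ru, *On a general form of the Second Main Theorem*, Trans. Amer. Math. Soc. 349 (1997), 5093–5105.

[Ru09] M. Ru, *Holomorphic curves into algebraic varieties*, Ann. of Math. 169 (2009), 255–267.

[RV16] M. Ru and P. Vojta, *A birational Nevanlinna constant and its consequences*, preprint, arXiv:1608.05382 (2016).

[RV20] M. Ru and P. Vojta, *A birational Nevanlinna constant and its consequences*, Amer. J. Math. 142 (2020), 957–991.

[RW] M. Ru and J. T.-Y. Wang, *The Ru–Vojta result for subvarieties*, arXiv:2103.02775.

[Vo97] P. Vojta, *On Cartan's theorem and Cartan's conjecture*, Amer. J. Math. 119 (1997), 1–17.

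[Vo23] P. Vojta, *Birational Nevanlinna constants, beta constants, and Diophantine approximation to closed subschemes*, J. Théor. Nombres Bordeaux 35 (2023), 17–61.

[WX] J. T.-Y. Wang and Z. Xiao, *Hyperbolicity and GCD for $n+1$ divisors with non-empty intersection*, arXiv:2506.03534.
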